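\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dn}{{\downarrow}}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Sf}{\mathcal S}

\begin{document}

\title{Rogers Semilattices at Adjacent Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Podzorov proved that a nontrivial Rogers semilattice cannot occur at two
levels of the arithmetical hierarchy whose distance is at least two. It was
open whether the same holds for adjacent levels. We show that it does not:
the $\Sigma^0_1$-computable numberings of a convergent sequence with its limit
and the $\Sigma^0_2$-computable numberings of $\{\{0\},\{1\}\}$ give isomorphic
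semilattices. We also solve the minimal cover problem of Badaev and Podzorov:
at every level $n\geq2$, each non-greatest element of any Rogers semilattice
has infinitely many strong minimal covers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sf$ be a countable family of subsets of $\omega$. A map $\alpha$ from
$\omega$ onto $\Sf$ is a {\em $\Sigma^0_n$-computable numbering} if the
relation $y\in\alpha(x)$ is $\Sigma^0_n$. One writes $\alpha\leq\beta$ if
$\alpha=\beta\circ f$ for a computable function $f$. The degrees of the
$\Sigma^0_n$-computable numberings of $\Sf$ form the {\em Rogers semilattice}
$\R_n(\Sf)$, which is called {\em nontrivial} if it has more than one element.
The case $n=1$ is classical \cite{er77}. The study of the higher levels was
started by Goncharov and Sorbi \cite{gs97}.

A basic question is whether the isomorphism type of a nontrivial Rogers
semilattice determines its level. Badaev, Goncharov and Sorbi \cite{bgs06}
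proved that a nontrivial $\R_m(\mathcal T)$ is not isomorphic to any
$\R_n(\Sf)$ if $m\geq n+3$. Podzorov \cite{po08} weakened the assumption to
$m\geq n+2$. The question whether the theorem holds for $m=n+1$ remained open.
It is stated by Bazhenov, Ospichev and Yamaleev \cite[Section 1]{boy19}, who
proved that in the analytical hierarchy any two levels $\Pi^1_m$ and
$\Pi^1_n$ are distinguished in this way.

We answer this question in the negative. Let $\Sf_1$ consist of the sets
$$C_t=\{2i\mid i<t\}\cup\{2t+1\}\quad(t\in\omega),\qquad
C_\infty=\{2i\mid i\in\omega\},$$
and let $\Sf_2=\{\{0\},\{1\}\}$. Our main result, Theorem \ref{main}, says that
$$\R_1(\Sf_1)\cong\R_2(\Sf_2).$$
The right-hand side is the semilattice of $m$-degrees of the $\Delta^0_2$ sets
other than $\emptyset$ and $\omega$, so it is nontrivial.

The closest earlier results are Denisov's characterization of the semilattice
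of c.e.\ $m$-degrees \cite{de78} and Podzorov's theorem \cite{po07} that this
semilattice, with its greatest element removed, is isomorphic to
$\R_2(\Sf_2)$. They do not settle the question, because the Rogers semilattice
of a finite family of c.e.\ sets always has a greatest element. Like these
authors, we go back and forth through principal ideals, and we build principal
ideals by a variant of Lachlan's method \cite{la72}. The new point is that the
required extension property holds above every element of $\R_1(\Sf_1)$.

We also solve a second problem on extensions of principal ideals. An element
$b>a$ is a {\em minimal cover} of $a$ if nothing lies strictly between them,
and a {\em strong minimal cover} if every element strictly below $b$ is below
or equal to $a$. Badaev and Podzorov \cite{bp02} studied the existence of such
covers in $\R_n(\Sf)$ for $n\geq2$. They found sufficient conditions and solved
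the minimal cover problem for finite families. In \cite{rbik22} it was shown
that their conditions are not necessary. Theorem \ref{covers} shows that, for
every family, all non-greatest elements have infinitely many strong minimal
covers.

Section \ref{degrees} describes our two semilattices in a common language.
Section \ref{diagrams} encodes an extension of a principal ideal by a sequence
of finite data, and Section \ref{towers} says what is needed to realize such a
sequence. The realizations are built in Sections \ref{delta} and \ref{clocks},
and Section \ref{iso} deduces the main theorem. Section \ref{min}, on minimal
covers, can be read independently.

\section{Labelings and Degrees}\label{degrees}

Finite objects and the symbol $\infty$ are coded by natural numbers. A function
on a c.e.\ set is called computable if it is partial computable. We write $W_s$
for the part of a c.e.\ set $W$ enumerated by stage $s$, $\sqcup$ for disjoint
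union, and $\dn a$ for $\{x\mid x\leq a\}$.

Let $V_1=\omega\cup\{\infty\}$. A {\em clock} is a function
$\alpha:\omega\to V_1$ such that $\{(x,s)\in\omega^2\mid\alpha(x)=s\}$ is
computable. A clock need not be a computable function, since the value $\infty$
need not be recognizable. Let $\K_1$ be the set of clocks. The relation
$y\in C_{\alpha(x)}$ is c.e.\ iff $\alpha\in\K_1$. For the less obvious
direction, we decide whether $\alpha(x)=s$ by enumerating $C_{\alpha(x)}$ until
either $2s$ or an odd number appears.

Let $V_2=\{0,1\}$, and let $\K_2$ be the set of $\emptyset'$-computable
functions $\omega\to V_2$. The relation $y\in\{\alpha(x)\}$ is $\Sigma^0_2$ iff
$\alpha\in\K_2$. Thus, for $r=1,2$, the semilattice $\R_r(\Sf_r)$ is formed by
the surjective members of $\K_r$.

Fix $r$ and put $V=V_r$, $\K=\K_r$. A {\em labeling} is a function from a
c.e.\ set to $V$. For labelings $\alpha:X\to V$ and $\beta:Y\to V$, we write
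$\alpha\preceq\beta$ if there is a computable $f:X\to Y\sqcup V$ such that
$\alpha(x)=\beta(f(x))$ when $f(x)\in Y$, and $\alpha(x)=f(x)$ otherwise. This
is a preorder. Disjoint union induces a join on its degrees, and the computable
labelings form the least degree $0$. Let $D_r$ be the semilattice of degrees of
members of $\K_r$.

A {\em name} of a degree is an index of a member of $\K$ in it. This means a
decision procedure for ``$\alpha(x)=s$'' if $r=1$, and a $\emptyset'$-program if
$r=2$.

\begin{lem}\label{basic}\hfill
\begin{enumerate}
\item $D_r\cong\R_r(\Sf_r)$.
\item For $\alpha\in\K$, the degrees below that of $\alpha$ are exactly the
degrees of the restrictions $\alpha|W$ to c.e.\ sets. They belong to $D_r$, and
a name for $\alpha|W$ is computable from indices of $\alpha$ and $W$.
\item $D_r$ is distributive: if $x\leq y\vee z$ then $x=y'\vee z'$ for some
$y'\leq y$ and $z'\leq z$.
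\item The join is computable on names, and there is a $\Sigma^0_3$ relation that
agrees with the order of $D_r$ on names.
\end{enumerate}
\end{lem}

\begin{proof}
1. Fix a computable surjection $\varepsilon:\omega\to V$. It belongs to $\K$,
and $\varepsilon\leq\beta$ for every surjective $\beta\in\K$. Indeed, for $r=1$
we fix one $\beta$-index of $\infty$ and search for indices of the finite
values, and for $r=2$ we fix two indices. Hence $\preceq$ and $\leq$ agree on
surjective members of $\K$. Each $\alpha\in\K$ has the same degree as its join
with $\varepsilon$, which is surjective.

2. If $\gamma\preceq\alpha$ via $f$, then $\gamma$ has the degree of $\alpha|W$,
where $W$ is the part of the range of $f$ lying in the domain of $\alpha$.
Further, $\alpha|W$ has the degree of the member of $\K$ that sends
$\langle x,s\rangle$ to $\alpha(x)$ if $x\in W_s$, and to $0$ otherwise.

3. Given a reduction to a disjoint union of two labelings, split its domain
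into the preimage of the first summand and the rest. Both parts are c.e.

4. The claim about joins is clear. Equality of two values is uniformly
$\Pi^0_1$ for $r=1$ and uniformly $\Delta^0_2$ for $r=2$. So the statement that
$\varphi_e$ is a total reduction is $\Pi^0_2$.
\end{proof}

Thus we can list names of all elements of a principal ideal, and with oracle
$\emptyset''$ we can find in it a solution of any solvable finite system of
inequalities between joins. An isomorphism between principal ideals of $D_{r'}$
and $D_r$ is {\em effective} if it is given on names by a partial
$\emptyset''$-computable function. A search shows that its inverse is then
effective too.

\section{Diagrams}\label{diagrams}

Distributive semilattices with zero are direct limits of finite Boolean ones
\cite{bm78}; see also \cite{er77}. We need an effective version of this fact
over a fixed principal ideal.

A {\em datum} is a tuple $(F,F',(G_i,B_i)_{i\in F})$. Its {\em source} $F$ and
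{\em target} $F'$ are finite sets, whose elements we call {\em sorts}. The
$G_i$ are subsets of $F'$ with union $F'$, and the $B_i$ are c.e.\ sets given by
indices. A {\em diagram} is a $\emptyset''$-computable sequence of data
$$d_k=(F_k,F_{k+1},(G_{k,i},B_{k,i})_{i\in F_k}),\qquad F_0=\{0\}.$$

Let $\nu\in\K$ have degree $b$, and write $|B|$ for the degree of $\nu|B$.
Order $L_k=P(F_k)\times\dn b$ coordinatewise and define $q_k:L_k\to L_{k+1}$ by
$$q_k(I,x)=\Big(\bigcup_{i\in I}G_{k,i},\ x\vee\bigvee_{i\in I}|B_{k,i}|\Big).$$
Let $q_{kl}:L_k\to L_l$ be the compositions of these maps. A {\em limit} of the
diagram over $\nu$ is a poset $M$ with maps $p_k:L_k\to M$ such that:
\begin{itemize}
\item[(L1)] $p_{k+1}q_k=p_k$;
\item[(L2)] $M=\bigcup_kp_k(L_k)$;
\item[(L3)] $p_k(u)\leq p_k(v)$ iff $q_{kl}(u)\leq q_{kl}(v)$ for some $l\geq k$.
\end{itemize}
If $(M,p_k)$ and $(M',p'_k)$ are limits, then $p_k(u)\mapsto p'_k(u)$ is a well
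defined isomorphism between them.

\begin{prop}\label{resolve}
Let $a\leq c$ in $D_{r'}$, let $\nu\in\K_r$ have degree $b$, and let
$h:\dn a\to\dn b$ be an effective isomorphism. Then $\dn c$ is a limit over
$\nu$ of some diagram. The maps $p_k$ are uniformly $\emptyset''$-computable on
names, and $p_k(\emptyset,x)=h^{-1}(x)$.
\end{prop}

\begin{proof}
Identify $\dn a$ with $\dn b$ by $h$. Along with the sets $F_k$ and $G_{k,i}$ we
choose $m_{k,i}\leq c$ and $b_{k,i}\leq a$ so that $m_{0,0}=c$ and
\begin{equation}\label{split}
m_{k,i}=b_{k,i}\vee\bigvee_{j\in G_{k,i}}m_{k+1,j}.
\end{equation}
We then find $B_{k,i}$ with $|B_{k,i}|=b_{k,i}$ and put
$p_k(I,x)=x\vee\bigvee_{i\in I}m_{k,i}$. This gives (L1) and the ``if'' part of
(L3). There are two kinds of steps. In both, a sort retained from $F_k$ keeps
its element, and all unspecified $b_{k,i}$ are $0$.

A step of the first kind puts a given $m\leq c$ into the range of $p_{k+1}$. By
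(\ref{split}) we have $c\leq a\vee\bigvee_{j\in F_k}m_{k,j}$. Distributivity
gives $m=x\vee\bigvee_jn_j$ with $x\leq a$ and $n_j\leq m_{k,j}$. Retain all
sorts, add for each $j$ a new sort $j^*$ with element $n_j$, and let
$G_{k,j}=\{j,j^*\}$.

A step of the second kind is given $u=(I,x)$ and $v=(J,y)$ with
$p_k(u)\leq p_k(v)$. Put $K=I\setminus J$. By distributivity we can write
$$m_{k,i}=b_{k,i}\vee\bigvee_{j\in J}n_{ij}\quad(i\in K),\qquad
x=x'\vee\bigvee_{j\in J}b_{k,j},$$
where $x'\leq y$, $b_{k,i}\leq y$ for $i\in K$, and $n_{ij},b_{k,j}\leq m_{k,j}$
for $j\in J$. Let $F_{k+1}=(F_k\setminus K)\sqcup(K\times J)$, and give the
sort $(i,j)$ the element $n_{ij}$. Put
$$G_{k,i}=\{i\}\times J\quad(i\in K),\qquad
G_{k,j}=\{j\}\cup(K\times\{j\})\quad(j\in J),$$
and $G_{k,l}=\{l\}$ for the other sorts. Then (\ref{split}) holds and
$q_k(u)\leq q_k(v)$.

Both steps are $\emptyset''$-effective. We apply the first to each name in a
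list for $\dn c$. At the same time we enumerate with $\emptyset''$ all triples
$(k,u,v)$ with $p_k(u)\leq p_k(v)$, taking second coordinates from a list for
$\dn a$. For each of them we apply the second step to $q_{kl}(u),q_{kl}(v)$ at
some later level $l$. This ensures (L2) and (L3).
\end{proof}

\section{Towers}\label{towers}

In this and the next two sections we fix a diagram and $\nu\in\K$. We denote
the domain of $\nu$ by $N$ and regard the $B_{k,i}$ as subsets of $N$. Let $X_0$
be another copy of $\omega$, and let $Z_0=X_0\sqcup N\sqcup V$. Fix effective
lists $(W_k)$ of all c.e.\ subsets of $X_0$ and $(E_k)$ of all symmetric
c.e.\ relations on $Z_0$, each relation occurring infinitely often.

\begin{defi}
A {\em tower} consists of the following objects, for every $k$:
\begin{itemize}
\item disjoint c.e.\ sets $X_{k,i}$ ($i\in F_k$) with union $X_k$, where
$X_{0,0}=X_0$;
\item a labeling $\zeta_k$ of $Z_k=X_k\sqcup N\sqcup V$ that equals $\nu$ on $N$
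and the identity on $V$, where $\zeta_0|X_0\in\K$;
\item a computable map $\sigma_k:Z_k\to Z_{k+1}$ that is the identity on
$N\sqcup V$ and satisfies $\zeta_{k+1}\sigma_k=\zeta_k$.
\end{itemize}
Indices of the $X_{k,i}$ and $\sigma_k$ must be $\emptyset''$-computable. Write
$\pi_k=\sigma_{k-1}\cdots\sigma_0$, and let $|P|$ be the degree of $\zeta_k|P$
for c.e.\ $P\subseteq Z_k$. We require, for all $k$ and $i\in F_k$:
\begin{itemize}
\item[(T1)] $\sigma_k(X_{k,i})\cap X_{k+1}=\bigcup_{j\in G_{k,i}}X_{k+1,j}$ and
$|\sigma_k(X_{k,i})\cap N|=|B_{k,i}|$.
\item[(T2)] $|\pi_k(W_k)\cap X_{k,i}|$ is either $0$ or $|X_{k,i}|$.
\item[(T3)] If $E_k$ is {\em sound}, i.e.\ $\zeta_0(x)=\zeta_0(y)$ for all
$(x,y)\in E_k$, then the set
$$U_k=\{\pi_k(x)\mid(x,y)\in E_k,\ \pi_k(x)\in X_k,\ \pi_k(x)\neq\pi_k(y)\}$$
satisfies $|U_k|=0$ and $X_{k,i}\not\subseteq U_k$.
\end{itemize}
\end{defi}

\begin{prop}\label{realize}
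For any tower, the principal ideal $\dn|Z_0|$ of $D_r$ is a limit of the diagram
over $\nu$, with the maps $p'_k(I,x)=x\vee\bigvee_{i\in I}|X_{k,i}|$. These maps
are uniformly $\emptyset''$-computable on names.
\end{prop}

\begin{proof}
For c.e.\ sets $P,Q\subseteq Z_k$ we have $|P\cup Q|=|P|\vee|Q|$. Also
$|\sigma_k(P)|=|P|$: one reduction is $\sigma_k$, and the other searches for a
preimage in $P$. By (T1) each $\pi_k$ is onto. Hence
$|P|=|\pi_k^{-1}(P)|\leq|Z_0|$, and Lemma \ref{basic} shows that the $p'_k$ are
computable as claimed.

Say that a c.e.\ set $P\subseteq Z_k$ has {\em type} $(I,x)$ if
$P\cap X_k=\bigcup_{i\in I}X_{k,i}$ and $|P\cap N|=x$. Every $u\in L_k$ is the
type of some $P$. For such $P$ we have $|P|=p'_k(u)$, and $\sigma_k(P)$ has type
$q_k(u)$ by (T1). This gives (L1), and hence the ``if'' part of (L3).

Each degree below $|Z_0|$ is $|W_k\cup P|=|\pi_k(W_k)\cup P|$ for some $k$ and
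some c.e.\ $P\subseteq N\sqcup V$. So (L2) follows from (T2).

Now suppose $p'_k(u)\leq p'_k(v)$. Choose $P,Q\subseteq Z_k$ of types $u,v$ with
$V\subseteq Q$, and let $P_0,Q_0$ be their preimages under $\pi_k$. Since
$|P_0|\leq|Q_0|$ and $V\subseteq Q_0$, there is a computable $f:P_0\to Q_0$ that
preserves labels. Choose $l\geq k$ such that $E_l$ is the symmetric closure of
the graph of $f$. Then $E_l$ is sound. The sets $P'=\pi_l(P_0)$ and
$Q'=\pi_l(Q_0)$ have types $q_{kl}(u)=(I,x)$ and $q_{kl}(v)=(J,y)$.

Let $i\in I$. By (T3) there is $z\in X_{l,i}\setminus U_l$. Write $z=\pi_l(t)$
with $t\in P_0$. Since $z\notin U_l$, we have $z=\pi_l(f(t))\in Q'$, so $i\in J$.

Given $w\in P'\cap N$, search for $t\in P_0$ with $\pi_l(t)=w$. Then
$\pi_l(f(t))$ has the same label as $w$ and lies in $(Q'\cap N)\cup V\cup U_l$.
Therefore $x\leq y\vee|U_l|=y$. Thus $q_{kl}(u)\leq q_{kl}(v)$.
\end{proof}

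\section{Towers of $\Delta^0_2$ Labelings}\label{delta}

We start with the easier case $r=2$. The resulting extension property of the
$\Delta^0_2$ $m$-degrees is of the kind established in \cite{po07}. We prove it
in the form needed here.

\begin{prop}\label{tower2}
For every diagram and every $\nu\in\K_2$ there is a tower.
\end{prop}

\begin{proof}
For $k>0$ let $X_{k,i}=\{k\}\times\{i\}\times\omega$, ordered like $\omega$. A
{\em parameter} is a pair $(d,I)$, where $d$ is a datum and $I$ is a subset of
its source. For a partial computable map $\pi$, the {\em correct} parameter at
level $k$ is
$$\big(d_k,\ \{i\in F_k\mid\pi(W_k)\cap X_{k,i}\text{ is infinite}\}\big).$$
It is $\emptyset''$-computable from $k$ and an index of $\pi$. So it is the
limit of a $\emptyset'$-computable sequence of parameters $g(k,\pi,s)$.

We define $\xi=\zeta_0|X_0$ with oracle $\emptyset'$. At each stage we have a
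finite list of indices of partial computable maps $\sigma_0,\sigma_1,\ldots$,
each defined from some parameter and equal to the identity on $N\sqcup V$.
Their compositions are again denoted by $\pi_k$. We keep the defined part of
$\xi$ {\em compatible} with each current $\pi_k$. This means that $\pi_k$ is
defined on the domain of $\xi$, that $\pi_k(x)=\pi_k(y)$ implies
$\xi(x)=\xi(y)$, and that $\xi(x)$ is the label of $\pi_k(x)$ whenever
$\pi_k(x)\in N\sqcup V$. Compatibility with $\pi_k$ implies compatibility with
$\pi_j$ for $j<k$.

At stage $s$, cut the list to its longest initial part
$\sigma_0,\ldots,\sigma_{k-1}$ such that each $\sigma_j$ was defined from the
parameter $g(j,\pi_j,s)$ and $\pi_k$ is defined on $\{0,\ldots,s\}$. Define
$\xi(s)$ compatibly with $\pi_k$, taking $0$ if there is a choice. Let
$g(k,\pi_k,s)=(d,I)$, where $d=(F,F',(G_i,B_i)_i)$. If $F$ is not the target of
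the datum used for $\sigma_{k-1}$ (or is not $\{0\}$, when $k=0$), end the
stage. Otherwise put $X_k=\bigcup_{i\in F}X_{k,i}$ and append a map $\sigma_k$ as
follows.

Define a finite partial function $\rho:X_k\to V$ by $\rho(\pi_k(x))=\xi(x)$ for
$x\leq s$ with $\pi_k(x)\in X_k$. Ask $\emptyset'$ whether there is
$(x,y)\in E_k$ such that $\pi_k(x)\in X_k\setminus\mathrm{dom}\,\rho$, and
$\pi_k(y)$ is defined and different from $\pi_k(x)$. If so, take one such pair
and {\em diagonalize}. First, if $\pi_k(y)\in X_k\setminus\mathrm{dom}\,\rho$,
put $\rho(\pi_k(y))=0$. Now $\pi_k(y)$ has a value, given by $\rho$, $\nu$ or
the identity. Let $\rho(\pi_k(x))$ be the opposite value.

For $i\in F$, let $Y_i$ be the set $X_{k,i}\setminus\mathrm{dom}\,\rho$,
intersected with $\pi_k(W_k)$ if $i\in I$. Enumerate $Y_i$, and let
$y_0<y_1<\cdots$ be the elements that exceed all those enumerated earlier. Let
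$z_0,z_1,\ldots$ be a computable enumeration of
$\bigcup_{j\in G_i}X_{k+1,j}\cup B_i\cup V$. Let $\sigma_k$ extend $\rho$, send
$y_n$ to $z_n$, and send every other element of $X_{k,i}$ lying below some $y_n$
to $0\in V$. This ends the stage. Compatibility is preserved because $\sigma_k$
extends $\rho$.

If the parameter is correct, then all $Y_i$ are infinite and $\sigma_k$ is total.
Suppose that $\sigma_0,\ldots,\sigma_{k-1}$ are never removed and have correct
parameters. Once $g(k,\pi_k,s)$ has settled, a map $\sigma_k$ with the correct
parameter is either already present or is appended, and it is never removed. So
each position of the list stabilizes, and the final indices are
$\emptyset''$-computable.

For the final maps, $\sigma_k(X_{k,i})=\sigma_k(Y_i)=\{z_n\mid n\in\omega\}$. In
particular the $\pi_k$ are onto, and by compatibility $\xi$ induces labelings
$\zeta_k$ with $\zeta_{k+1}\sigma_k=\zeta_k$. The same equality gives (T1), and
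it gives (T2) for $i\in I$. For $i\notin I$ the set in (T2) is finite. Finally,
$\zeta_k$ extends $\rho$. So if we diagonalized when defining the final
$\sigma_k$, then $E_k$ is not sound. If we did not, then
$U_k\subseteq\mathrm{dom}\,\rho$ is finite. This proves (T3).
\end{proof}

\section{Towers of Clocks}\label{clocks}

For $r=1$ the construction must be computable, although the diagram is only
$\emptyset''$-computable. Two features of clocks make this possible. A finite
value can be found by waiting, so a position spoiled by a wrong guess can be
made harmless by giving it a finite value. Moreover, a position with no value
yet can be made to differ from any other position, by giving it a value at a
stage at which the other one gets none.

\begin{prop}\label{tower1}
For every diagram and every $\nu\in\K_1$ there is a tower.
\end{prop}

The proof occupies the rest of this section. The relation $d=d_k$ is
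$\Sigma^0_3$. Hence there are a computable sequence of data $d(o)$,
$o\in\omega$, and uniformly c.e.\ sets $T_{k,o}$ with the following properties:
for each $k$ some $T_{k,o}$ is infinite, and $d(o)=d_k$ whenever $T_{k,o}$ is
infinite.

Call the elements of $X_0$ {\em points}. A point is {\em running} until it is
{\em stopped}. Let $\xi(x)$ be the stage at which $x$ is stopped, or $\infty$ if
there is none. The construction will be computable, so $\xi$ will be a clock,
and we take $\zeta_0|X_0=\xi$. A {\em block} is a finite nonempty set of points.
To stop a block is to stop those of its points that are still running.

We grow a tree of {\em nodes}. Each node has a level $k$ and a finite set $F$ of
sorts. From time to time it receives a {\em batch} $(\beta_i)_{i\in F}$ of
blocks, and from then on $\beta_i$ is one of its blocks of sort $i$. A node acts
only when it receives a batch, and then sends at most one batch to a child. A
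child is created when a batch is first sent to it. Some nodes {\em tie} blocks
to elements of $N$.

When a node is {\em cancelled}, so are its descendants and all ties made by any
of these nodes. A cancelled node never acts again. If its parent later needs a
child in the same role, a new one is created.

Along each branch, a level consists of a {\em testing} node, then one
{\em thinning} node for each sort in a fixed order, and then a {\em guessing}
node. All of them have the same set of sorts. The children of a guessing node
are testing nodes of the next level. The root is a testing node of level $0$
with $F=\{0\}$.

At stage $s$ we first stop each block that is tied to some $w$ with $\nu(w)=s$.
Then we send the batch $(\{s\})$ to the root. Nodes of level $k$ act as follows.

\smallskip\noindent{\em Testing node.}
It keeps its first batch and never sends it on. On receiving a later batch, it
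looks for $(x,y)\in E_{k,s}$ and a running block $\beta$ of its own such that
$x\in\beta$, $y\notin\beta$, and one of the following holds: $y$ is a point that
has not been stopped during stage $s$, or $y\in N\sqcup V$ has a label different
from $s$. If it finds them and has not diagonalized before, it
{\em diagonalizes}: it cancels its child, stops $\beta$ and ends the stage.
Otherwise it sends the new batch to its child.

\smallskip\noindent{\em Thinning node for sort $i$.}
It has an $\infty$-child and a default child. It looks for a running block
$\beta$ of its own, of sort $i$, that meets $W_{k,s}$ and has not been sent to
the $\infty$-child. If there is none, it sends the new batch to the default
child. Otherwise it cancels the default child and replaces the block of sort $i$
in the new batch by $\beta$. It stops all its blocks that are neither in the
resulting batch nor previously sent to the $\infty$-child. Then it sends this
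batch to the $\infty$-child.

\smallskip\noindent{\em Guessing node.}
It has an $o$-child for each $o\in\omega$. It adds the new batch to its
{\em pool}. A number $o\leq s$ is {\em waiting} if the source of $d(o)$ is $F$
and the number of times this node has served $o$ is less than the size of
$T_{k,o,s}$. Take the least waiting $o$, and let $d(o)=(F,F',(G_i,B_i)_i)$. If
there is no such $o$, or the pool has at most $\mathrm{card}\,F'$ batches, the
stage ends. Otherwise the node {\em serves} $o$:
\begin{enumerate}
\item It takes from the pool one batch $(\beta_{i,j})_{i\in F}$ for each
$j\in F'\sqcup\{*\}$. It stops the other blocks in the pool and empties the
pool.
\item For all $o'>o$, it cancels the $o'$-child and stops the blocks used in
serving $o'$.
\item For each $i\in F$, it {\em treats} the least $w\in B_{i,s}$, if any, that
has not been treated for $(o,i)$ since the last service of a number less than
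$o$ (or since the start). If $\nu(w)>s$, it ties $\beta_{i,*}$ to $w$. If no tie
is made, it stops $\beta_{i,*}$.
\item It stops the $\beta_{i,j}$ with $j\in F'\setminus G_i$. It sends to the
$o$-child, whose set of sorts is $F'$, the batch of blocks
$$\gamma_j=\bigcup\{\beta_{i,j}\mid i\in F,\ j\in G_i\}\qquad(j\in F').$$
\end{enumerate}

The $\gamma_j$ are nonempty because the $G_i$ cover $F'$. Each stage is finite,
since only finitely many nodes exist when it begins and a new testing node keeps
its first batch.

\begin{lem}\label{inv}
As long as a node $\tau$ is not cancelled, its blocks are pairwise disjoint and
are unions of blocks of each ancestor. Their points are running and free of ties
when received. A block of $\tau$ is stopped only as a whole, and only by $\tau$,
by a descendant of $\tau$, or through a tie made by one of these nodes.
\end{lem}

\begin{proof}
We use induction on the actions. A node sends each of its blocks at most once to
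any given child. At any time, each of its blocks is used in at most one
uncancelled child or one tie of its own. In particular, incomparable uncancelled
nodes have disjoint blocks. A node stops or takes back a block sent to a child
only if that child is cancelled. So neither proper ancestors of $\tau$ nor nodes
incomparable with it affect the blocks of $\tau$, while descendants stop only
unions of such blocks. Finally, a block that is sent on has just arrived, or
comes from a pool, or is a running block taken back from a cancelled default
child. In each case it is running and free of ties.
\end{proof}

Call a node {\em true} if it is never cancelled and receives infinitely many
batches. This is a $\Pi^0_2$ property, and the root is true.

\begin{lem}\label{path}
Each true node has exactly one true child. True nodes of level $k$ have the set
of sorts $F_k$. The true child of a true guessing node is its last $o$-child,
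where $o$ is least with $T_{k,o}$ infinite.
\end{lem}

\begin{proof}
We use induction along the tree. A testing node cancels a child at most once, so
its last child is true. If the $\infty$-child of a thinning node receives
infinitely many batches, then it is true and all default children are cancelled.
Otherwise the last default child is the only true child.

For a guessing node, take $o$ as in the statement. Then $d(o)=d_k$ has source
$F_k$ and target $F_{k+1}$. Smaller numbers are served finitely often. If the
same held for $o$, then from some stage on $o$ would always be waiting and
nothing would be served. But then the pool would become large enough for every
number $\leq o$, a contradiction. So the last $o$-child is true. Children for
smaller numbers receive finitely many batches, and those for larger numbers are
cancelled.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower1}]
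For a true node $\tau$, let $X^\tau_i$ be the c.e.\ set of its blocks of sort
$i$, and let $Z^\tau=\bigcup_iX^\tau_i\sqcup N\sqcup V$. By Lemma \ref{inv}, $\xi$
is constant on each block, so $Z^\tau$ has a natural labeling. Let $\tau'$ be the
true child of $\tau$. We define $\sigma^\tau:Z^\tau\to Z^{\tau'}$ to be the
identity on $N\sqcup V$. For a block $\beta$, we wait for the first of the
following events:
\begin{itemize}
\item $\beta$ is sent to $\tau'$ as all or part of a block $\gamma$. Put
$\sigma^\tau(\beta)=\gamma$.
\item $\tau$ ties $\beta$ to $w$ during a service that sends a batch to $\tau'$.
Put $\sigma^\tau(\beta)=w\in N$.
\item $\beta$ is stopped at stage $s$. Put $\sigma^\tau(\beta)=s\in V$.
\end{itemize}

One of these events occurs for all but finitely many blocks. A testing node, and
a thinning node whose true child is a default child, send almost all batches to
$\tau'$. Any other thinning node eventually sends to $\tau'$ or stops each of its
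blocks. For a guessing node, with $o$ as in Lemma \ref{path}, each block received
after the last service of a smaller number meets one of the events by the next
service of $o$. The finitely many remaining blocks are never stopped, and we map
them to $\infty\in V$. The oracle $\emptyset''$ finds $\tau$, $\tau'$ and this
finite set, and hence an index of the computable map $\sigma^\tau$.

This map preserves labels. Only the second event needs comment. There the tie is
made before stage $\nu(w)$ and is never cancelled, and nothing else can stop
$\beta$. So $\beta$ has label $\nu(w)$.

Let $\pi^\tau$ be the composition of these maps from the root to $\tau$,
where we identify a point $x$ with the block $\{x\}$ of the root. Since blocks
are running when sent, for every block $\beta$ of $\tau$ we have
\begin{equation}\label{fibre}
\pi^\tau(x)=\beta\iff x\in\beta .
\end{equation}
We take $X_{k,i}=X^\tau_i$ for the true testing node $\tau$ of level $k$, and let
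$\sigma_k$ be the composition of the maps of level $k$.

(T1) At a testing or thinning node we have
\begin{equation}\label{pass}
X^{\tau'}_i\subseteq\sigma^\tau(X^\tau_i)\subseteq X^{\tau'}_i\cup V.
\end{equation}
So it suffices to consider the guessing node. The first equality follows from
step (4). By step (3), $\sigma^\tau(X^\tau_i)\cap N\subseteq B_{k,i}$. Conversely,
each $w\in B_{k,i}$ is treated for $i$ during some service that sends a batch to
$\tau'$. At that time either $w$ enters $\sigma^\tau(X^\tau_i)$, or $\nu(w)$ is
finite and can be computed. Hence the two sets have the same degree.

(T2) By (\ref{pass}), the degrees $|X^\tau_i|$ and $|\pi^\tau(W_k)\cap X^\tau_i|$
are the same for all true nodes $\tau$ of level $k$. By (\ref{fibre}), the latter
set consists of the blocks of sort $i$ that meet $W_k$. Consider the true thinning
node for $i$. If its $\infty$-child is true, then all blocks of sort $i$ of that
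child meet $W_k$, so the two degrees are equal. Otherwise, all but finitely many
blocks of sort $i$ that meet $W_k$ are eventually stopped. Their labels can be
found by waiting, so the second degree is $0$.

(T3) Let $E_k$ be sound, and let $\tau$ be the true testing node of level $k$. It
never diagonalizes, since doing so at stage $s$ would give
$\zeta_0(x)=s\neq\zeta_0(y)$. Let $\beta\in U_k$. By (\ref{fibre}) there is
$(x,y)\in E_k$ with $x\in\beta$ and $y\notin\beta$. If $\beta$ were never stopped,
$\tau$ would diagonalize on receiving a batch at any sufficiently large stage
$s\neq\zeta_0(y)$. So all blocks in $U_k$ are stopped, and $|U_k|=0$. By Lemma
\ref{inv}, the blocks in the first batch of $\tau$ are never stopped. Hence
$X_{k,i}\not\subseteq U_k$ for every $i\in F_k$.
\end{proof}

\section{The Isomorphism}\label{iso}

\begin{prop}\label{extend}
Let $r,r'\in\{1,2\}$ and let $a\leq c$ in $D_{r'}$. Any effective isomorphism $h$
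of $\dn a$ onto a principal ideal of $D_r$ extends to an effective isomorphism of
$\dn c$ onto a principal ideal of $D_r$.
\end{prop}

\begin{proof}
Choose $\nu\in\K_r$ of degree $h(a)$. Take the diagram and the maps $p_k$ from
Proposition \ref{resolve}, and a tower from Proposition \ref{tower2} or
\ref{tower1}. By Proposition \ref{realize}, $p_k(u)\mapsto p'_k(u)$ is an
isomorphism of $\dn c$ onto $\dn|Z_0|$. The elements $u=(\emptyset,x)$ show that
it extends $h$. It is effective because, given a name of $m\leq c$, we can search
with $\emptyset''$ for $k$ and $u$ such that $p_k(u)=m$.
\end{proof}

\begin{thm}\label{main}
The Rogers semilattices $\R_1(\Sf_1)$ and $\R_2(\Sf_2)$ are nontrivial and
isomorphic.
\end{thm}

\begin{proof}
The semilattices $D_1$ and $D_2$ are countable. Start with the isomorphism
$\{0\}\to\{0\}$. Given an effective isomorphism $h:\dn a\to\dn b$ and the next
element $x\in D_1$, use Proposition \ref{extend} to extend $h$ to $\dn(a\vee x)$.
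Then do the same for the inverse map and the next element of $D_2$. The union of
these maps is an isomorphism of $D_1$ onto $D_2$. It remains to apply Lemma
\ref{basic}(1) and to note that a noncomputable $\Delta^0_2$ set gives a nonzero
element of $D_2$.
\end{proof}

By \cite{po07}, $\R_2(\Sf_2)$ is isomorphic to the semilattice of c.e.\
$m$-degrees without the greatest one, where $\emptyset$ and $\omega$ are ignored
as usual. This yields:

\begin{cor}
The incomplete c.e.\ $m$-degrees form a semilattice isomorphic to the Rogers
semilattice of a computable family of c.e.\ sets, namely $\R_1(\Sf_1)$.
\end{cor}

\begin{rem}
The same argument with $r=r'=1$ extends every effective isomorphism between
principal ideals of $\R_1(\Sf_1)$ to an automorphism. In particular, elements with
isomorphic finite principal ideals are automorphic.
\end{rem}

\section{Minimal Covers}\label{min}

We now turn to arbitrary families. A numbering $\alpha$ is {\em $A$-computable}
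if the relation $y\in\alpha(x)$ is c.e.\ in $A$. For $A=\emptyset^{(n-1)}$ these
are the $\Sigma^0_n$-computable numberings, so the next theorem covers all levels
$n\geq2$. The plan of turning a hypothetical reduction $\xi\leq\mu$ into a
reduction $\nu\leq\mu$ goes back to Khutoretskii \cite{kh71}. Faizrahmanov
\cite{fa19} studied Khutoretskii's theorem for generalized computable families.
In this section $(W_e)$ is the standard list of c.e.\ sets.

\begin{thm}\label{covers}
Let $\emptyset''\leq_TA'$, and let $\mu,\nu$ be $A$-computable numberings of a
family $\Sf$ with $\nu\not\leq\mu$. Then there are pairwise incomparable
$A$-computable numberings $\xi_c$ $(c\in\omega)$ of $\Sf$ such that $\mu<\xi_c$,
and $\beta<\xi_c$ implies $\beta\leq\mu$.
\end{thm}

\begin{proof}
With oracle $\emptyset''$ we first choose indices of infinite computable sets
$\omega=R_{c,0}\supseteq R_{c,1}\supseteq\cdots$ such that:
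\begin{itemize}
\item[(a)] $P_{c,e}=R_{c,e}\setminus R_{c,e+1}$ is infinite;
\item[(b)] $R_{c,e+1}$ is contained in $W_e$ or disjoint from it;
\item[(c)] for $c\neq c'$ and total computable $f$, there is $e$ with
$f(R_{c,e})\cap R_{c',e}=\emptyset$.
\end{itemize}
At step $e$ we consider the $e$-th triple $(c,c',\varphi_j)$ with $c\neq c'$. If
$f=\varphi_j$ is total, split $R_{c',e}$ into two infinite computable halves. For
one half $H$, the set $R_{c,e}\setminus f^{-1}(H)$ is infinite. Replace $R_{c,e}$
by this set and $R_{c',e}$ by $H$ for the rest of the step. Next, for every $c$,
pass to an infinite computable subset contained in $W_e$ or disjoint from it. Let
$R_{c,e+1}$ consist of every second element of that subset.

Fix $c$ and omit it from the notation. List $P_e$ effectively and without
repetitions as the numbers $a_{e,k,t}$ and $b_{e,k,t}$, where $k,t\in\omega$. Let
$f_e=\varphi_e$ if $\varphi_e$ is total, and $f_e=0$ otherwise.

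Given a total $A$-computable function $\ell(e,t)$, we define an $A$-computable
map $\xi:\omega\to\Sf$ such that, for each $e$ and all but finitely many pairs
$(k,t)$,
\begin{equation}\label{chain}
\xi(a_{e,k,t})=\mu(k),\qquad
\xi(b_{e,k,t})=\begin{cases}
\nu(k)&\text{if }k<\ell(e,t),\\
\mu(f_e(b_{e,k,t+1}))&\text{otherwise.}
\end{cases}
\end{equation}
For this, put $u_e(x)=0$ for $x\notin P_e$, and
$$u_e(a_{e,k,t})=1+\langle0,k,t,0\rangle,\qquad
u_e(b_{e,k,t})=1+\langle1,k,t,f_e(b_{e,k,t+1})\rangle.$$
Each $u_e$ is total computable. Its index is $\emptyset''$-computable from $e$,
and so has an $A$-computable approximation. By Martin's theorem \cite{ma66}, the
assumption $\emptyset''\leq_TA'$ gives a function $D\leq_TA$ that dominates all
total computable functions. Let $u(e,x)$ be the result of running the $x$-th
approximation to the index of $u_e$ on $x$ for $D(x)$ steps, or $0$ if there is no
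result. Then $u\leq_TA$, and for each $e$ we have $u(e,x)=u_e(x)$ for almost all
$x$.

To define $\xi(x)$, find the least $e\leq x$ with $u(e,x)\neq0$. If there is none,
let $\xi(x)=\mu(0)$. Otherwise write $u(e,x)=1+\langle j,k,t,y\rangle$. Let
$\xi(x)$ be $\mu(k)$ if $j=0$, $\nu(k)$ if $j\neq0$ and $k<\ell(e,t)$, and
$\mu(y)$ in the remaining case. Since the $P_e$ are disjoint, (\ref{chain}) holds.

We choose $\ell$ by the recursion theorem. Let
$\eta_z(x)=\{y\mid\langle x,y\rangle\in W^A_z\}$. The statement ``$\varphi_e$ is
total and $\eta_z=\mu\circ\varphi_e$'' is $\Pi^0_2(A)$. So there is an
$A$-computable function $\ell_z(e,t)$, nondecreasing in $t$, that is unbounded in
$t$ exactly when this statement holds. An index of the map $\xi$ obtained from
$\ell_z$ is computable from $z$. At a fixed point we get $\xi$ and $\ell$ such
that $\ell(e,\cdot)$ is unbounded iff $\varphi_e$ is total and
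$\xi=\mu\circ\varphi_e$. For each $e$, fix $t_e$ such that (\ref{chain}) holds for
all $k$ and all $t\geq t_e$.

The map $k\mapsto a_{e,k,t_e}$ reduces $\mu$ to $\xi$ and takes its values in
$P_e$. In particular, $\xi$ is onto $\Sf$.

Suppose that $\xi=\mu\circ\varphi_e$ with $\varphi_e$ total. Then $\ell(e,\cdot)$
is unbounded. For $t\geq t_e$ with $\ell(e,t)\leq k$, formula (\ref{chain}) gives
$\xi(b_{e,k,t})=\xi(b_{e,k,t+1})$. For the first $t\geq t_e$ with $\ell(e,t)>k$ it
gives $\xi(b_{e,k,t})=\nu(k)$. Therefore
$$\nu(k)=\xi(b_{e,k,t_e})=\mu(\varphi_e(b_{e,k,t_e}))$$
for all $k$, contrary to $\nu\not\leq\mu$. Thus $\mu<\xi$.

It follows that each $\ell(e,\cdot)$ is eventually constant. By (\ref{chain}),
there is then a computable $g_e:P_e\to\omega$ with $\xi|P_e=\mu\circ g_e$. Indeed,
besides the eventual value of $\ell(e,\cdot)$, we need only $\mu$-indices for the
finitely many sets $\nu(k)$ with $k$ below that value and for finitely many
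exceptional positions. Hence $\xi$ reduces to $\mu$ on the complement of each
$R_e$.

Let $\beta=\xi\circ f$ with $f$ computable, and let $W_e$ be the range of $f$. If
$W_e$ is disjoint from $R_{e+1}$, then $\beta\leq\mu$. Otherwise
$R_{e+1}\subseteq W_e$ by (b), and a search for preimages reduces $\xi$ to $\beta$
on $R_{e+1}$. As $P_{e+1}\subseteq R_{e+1}$, this gives $\mu\leq\beta$. So $\xi$
also reduces to $\beta$ on the complement of $R_{e+1}$, and $\xi\leq\beta$.

Finally, suppose that $\xi_c=\xi_{c'}\circ f$ with $c\neq c'$ and $f$ computable,
and take $e$ as in (c). Then $\xi_c$ reduces to $\mu$ both on $R_{c,e}$ and on its
complement. This contradicts $\xi_c\not\leq\mu$.
\end{proof}

\begin{cor}
Let $n\geq2$. Every non-greatest element of any Rogers semilattice $\R_n(\Sf)$ has
infinitely many strong minimal covers, and it is the infimum of any two of them.
\end{cor}

\begin{rem}
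In particular, the greatest element of $\R_n(\Sf)$, if it exists, is not a minimal
cover. This consequence was proved earlier by Faizrahmanov \cite{fa19}.
\end{rem}

\section{Conclusion}

The isomorphism type of a nontrivial Rogers semilattice does not determine its
arithmetical level, so the assumption $m\geq n+2$ in Podzorov's theorem cannot be
replaced by $m\geq n+1$. Our example concerns levels $1$ and $2$. It does not
relativize directly, because reductions remain computable at all levels. We leave
open whether levels $n$ and $n+1$ also share a nontrivial Rogers semilattice for
some $n\geq2$.

\end{document}
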